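\documentclass[]{amsart}

\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{A short construction of migrating elastic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Elastic flow, migration, Huisken's problem, natural boundary condition}
\subjclass[2020]{53E40 (primary), 53A04, 35B40 (secondary)}

\begin{abstract}
  We give a short proof of Miura's theorem that a length-penalized elastic flow of pinned curves can migrate from one half-plane to the other.
  Beyond global existence and subconvergence of the flow, the proof uses only calculus, and it gives an explicit range for the distance between the endpoints.
\end{abstract}

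\maketitle

\section{Introduction}

This note revisits the migrating elastic flows found by Miura \cite{Miura25}.

Being of fourth order, the elastic flow has no maximum principle to confine a curve to a half-plane.
A question of Huisken (see \cite[p.118]{MPP21}) is whether a closed curve can even pass completely from one side of a line to the other.
For the length-penalized flow this appears to be still open.
For the free and the length-preserving flows, Novaga \cite{Novaga26} recently excluded such a passage at small normalized bending energy.
Open curves with both endpoints pinned on the line, on the other hand, can migrate.
This was proved by Kemmochi--Miura \cite{KM24} for the length-preserving flow, and then by Miura \cite{Miura25} for the length-penalized flow.
Our aim is to simplify the proof of the latter result.

Write $I:=(0,1)$ and $\bar{I}:=[0,1]$, and fix $\lambda>0$.
The \emph{$\lambda$-elastic flow} is the equation
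\begin{equation}\label{eq:flow}
  \partial_t\gamma = -2\nabla_s^2\kappa-|\kappa|^2\kappa+\lambda\kappa
\end{equation}
for immersed planar curves $\gamma(\cdot,t)$.
Here $s$ is arclength, $\kappa=\partial_s^2\gamma$, and $\nabla_s$ is the normal part of $\partial_s$.
Under the \emph{natural boundary condition}
\begin{equation}\label{eq:BC}
  \gamma(0,t)=p_0,\quad \gamma(1,t)=p_1,\quad \kappa(0,t)=\kappa(1,t)=0 \qquad (t\geq0),
\end{equation}
it is the $L^2$-gradient flow of $\int_\gamma(|\kappa|^2+\lambda)\,ds$.
Let $\Lambda_0$ be the horizontal axis, and let $H_+^\circ$ and $H_-^\circ$ be the open half-planes above and below it.

We prove \cite[Theorem 1.1]{Miura25} in the following form, where $\frac19$ takes the place of an unspecified constant $c>0$.

\begin{theorem}\label{thm:main}
  Suppose that $\lambda>0$ and $p_0,p_1\in\Lambda_0$ satisfy $0<\lambda|p_0-p_1|^2\leq\frac19$.
  Then there are a smooth solution $\gamma:\bar{I}\times[0,\infty)\to\R^2$ of \eqref{eq:flow}, \eqref{eq:BC} and times $0<t_0<t_1<\infty$ with
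  \[
    \gamma(I\times[0,t_0])\subset H_+^\circ, \qquad \gamma(I\times[t_1,\infty))\subset H_-^\circ.
  \]
\end{theorem}

The overall strategy is due to \cite{KM24,Miura25}: the flow starts from a loop above the axis, and an energy barrier leaves it no possible limit other than an arc below the axis.
In \cite{Miura25} the initial curve is a perturbation of a stationary loop.
That proof uses the classification and energy comparison of stationary curves by elliptic functions \cite{MullerYoshizawa}, the instability of the loop \cite{MY24,KM24}, and the minimality and uniqueness of the half-fold figure-eight elastica \cite{MiuraLiYau}.
Its barrier comes from the existence of minimizers, and the continuity of the minimum, in a two-parameter family of constrained problems.

We replace all of these by two observations.
The first is a cut-and-paste comparison.
Let $\lambda=1$ and $\ell=|p_0-p_1|$.
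A stationary loop consists of a closed drop and two legs, and the legs cost definitely more energy than $\ell$.
But any drop, once laid on its side, can be joined to $p_0$ and $p_1$ above the axis at a cost arbitrarily close to $\ell$.
A nearly optimal drop thus gives an initial curve whose energy is too low to reach a stationary loop.
We never need to know the least energy of a drop, or whether it is attained.
The second observation is that the barrier follows from the Cauchy--Schwarz inequality if one tracks the largest left turn along the curve, in place of the total curvature.

Some of the tools have precedents.
Energy-minimizing drops are discussed in \cite{DallAcquaPluda}, and cutting a curve at a self-intersection to bound its energy from below is the idea behind the Li--Yau type inequality of \cite{MiuraLiYau}.
The first integral \eqref{eq:first_integral} is classical, and we locate the self-intersection of a loop by symmetry, as in \cite{MullerYoshizawa}.
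The only result we quote is Theorem \ref{thm:flow}, on existence and subconvergence of the flow.

\section{Construction of the flow}

The rescaling $\sqrt{\lambda}\,\gamma(x,t/\lambda^2)$ turns a $\lambda$-elastic flow into a $1$-elastic flow.
It preserves $H_\pm^\circ$, as do horizontal translations and reflections in vertical lines.
Identifying $\R^2$ with $\mathbf{C}$, we may therefore assume from now on that
\[
  \lambda=1,\qquad p_0=0,\qquad p_1=\ell\in(0,\tfrac13].
\]

\subsection{Notation}

For $d\geq0$, let $A_d$ consist of the immersed curves $\gamma\in H^2(I;\mathbf{C})$ with $\gamma(0)=0$ and $\gamma(1)=d$.
For such a curve we write $y:=\operatorname{Im}\gamma$, $\partial_s\gamma=e^{i\theta}$ with $\theta$ continuous, and $k:=\partial_s\theta$.
Its energy satisfies
\begin{equation}\label{eq:AMGM}
  E[\gamma]:=\int_\gamma(k^2+1)\,ds\geq 2\int_\gamma|k|\,ds.
\end{equation}
The \emph{largest left turn} of $\gamma$ is
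\[
  \Omega[\gamma]:=\max_{0\leq x_1\leq x_2\leq 1}\big(\theta(x_2)-\theta(x_1)\big),
\]
which is continuous with respect to the $C^1$ topology.
We also set
\[
  U_\pm:=\{\gamma\in A_\ell \mid \pm y>0 \text{ on } I,\ y'(0)\neq0,\ y'(1)\neq0\}.
\]
These sets are $C^1$-open in $A_\ell$, because a $C^1$-small perturbation keeps the sign of $y'$ near the endpoints and the sign of $y$ elsewhere.
All of $E$, $\Omega$, $U_\pm$ are invariant under orientation-preserving reparametrization.

By a \emph{drop} we mean a curve $\sigma\in A_0$, or a translate of one, such that $k\geq0$ and $\pi<\int_\sigma k\,ds<2\pi$.
Put
\[
  m:=\inf\{E[\sigma]\mid \sigma \text{ is a drop}\}.
\]
One drop runs straight from $0$ to $1$, follows three quarters of the unit circle centered at $1+i$, and returns straight from $i$ to $0$.
Its energy is $3\pi+2$, so
\begin{equation}\label{eq:m_bound}
  m+\ell\leq 3\pi+\tfrac73<12.
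\end{equation}

\subsection{Existence and subconvergence of the flow}

We call a smooth curve in $A_\ell$ \emph{stationary} if
\begin{equation}\label{eq:stationary}
  2k_{ss}+k^3-k=0, \qquad k=0 \text{ at both endpoints}.
\end{equation}

\begin{theorem}[\cite{DP14,NO14,NO17}]\label{thm:flow}
  Let $\gamma_0\in A_\ell$ be smooth on $\bar{I}$ and straight near both endpoints.
  Then \eqref{eq:flow}, \eqref{eq:BC} has a smooth solution $\gamma:\bar{I}\times[0,\infty)\to\R^2$ with $\gamma(\cdot,0)=\gamma_0$, along which $E$ is nonincreasing.
  Every sequence $t_j\to\infty$ has a subsequence along which the constant-speed reparametrizations of $\gamma(\cdot,t_j)$ converge smoothly to a stationary curve in $A_\ell$.
\end{theorem}

Up to rescaling time, this is the case $\zeta=0$, $\lambda=\frac12$ of \cite[Theorem 1.1]{DP14}; see also \cite[Theorem 2.1]{NO14} and \cite[Section 4.2]{NO17}.
The compatibility conditions of all orders hold because the curvature of $\gamma_0$ vanishes identically near the endpoints.

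\subsection{Stationary curves}

Here is all we need to know about possible limits.
The value of the constant
\[
  a_0:=1/\cos(e^{-12})
\]
is irrelevant, except that $a_0>1$.

\begin{lemma}\label{lem:stationary}
  Let $\gamma\in A_\ell$ be stationary, with $E[\gamma]<12$ and $\Omega[\gamma]>0$.
  Then $\gamma\in U_-$ or $E[\gamma]\geq m+a_0\ell$.
\end{lemma}

\begin{proof}
  Parametrize $\gamma$ by arclength $s\in[0,L]$.
  By \eqref{eq:stationary},
  \[
    \partial_s\big((1-k^2-2ik_s)e^{i\theta}\big)=-i(2k_{ss}+k^3-k)e^{i\theta}=0,
  \]
  so $1-k^2-2ik_s=ae^{-i\theta}$ for a constant $a\in\mathbf{C}$.
  Integration gives $\int_0^L(1-k^2)\,ds=a\ell$, and hence $a$ is real.
  Taking real and imaginary parts, and then using $y_s=\sin\theta$ and $k(0)=y(0)=0$, we find
  \begin{equation}\label{eq:first_integral}
    k^2=1-a\cos\theta,\qquad 2k_s=a\sin\theta,\qquad 2k=ay.
  \end{equation}

  We first show that $k>0$ on $(0,L)$.
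  Since $\Omega[\gamma]>0$, the function $k$ is positive somewhere.
  Uniqueness for the ODE in \eqref{eq:stationary} then shows that its zeros are simple, and so finite in number.
  At a zero we have $a\cos\theta=1$ and $\sin\theta\neq0$, whence $|a|>1$.
  Let $\alpha:=\arccos(1/|a|)\in(0,\frac\pi2)$.
  Between consecutive zeros of $k$ the angle $\theta$ is strictly monotone, so by \eqref{eq:first_integral} it runs through a whole component of $\{\vartheta\in\R\mid a\cos\vartheta<1\}$.
  Each component has length $2\pi-2\alpha>\pi$, while $\int_\gamma|k|\,ds<6<2\pi$ by \eqref{eq:AMGM}.
  Thus $k$ has no interior zero, as claimed.

  If $a<0$, then $y=2k/a$ is negative on $(0,L)$ and has simple zeros at the endpoints, so $\gamma\in U_-$.

  Suppose now that $a>0$; this is the case of a loop.
  After adding a multiple of $2\pi$, the angle $\theta$ increases from $\alpha$ to $2\pi-\alpha$.
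  For $\beta\in[\alpha,\frac\pi2]$, the displacement along the subarc on which $\beta\leq\theta\leq2\pi-\beta$ is
  \[
    D(\beta)=\int_\beta^{2\pi-\beta}\frac{e^{i\theta}}{\sqrt{1-a\cos\theta}}\,d\theta.
  \]
  This function is continuous, and it is real by the symmetry $\theta\mapsto2\pi-\theta$.
  As $D(\alpha)=\ell>0>D(\frac\pi2)$, it vanishes at some $\beta\in(\alpha,\frac\pi2)$, and the corresponding subarc is a drop.
  The remaining part $J\subset[0,L]$ then has total displacement $\ell$, so
  \[
    E[\gamma]\geq m+\int_J(1+k^2)\,ds\geq m+\int_J(1-k^2)\,ds=m+a\int_J\cos\theta\,ds=m+a\ell.
  \]
  Finally, $k^2\leq1-\cos\theta\leq\theta^2$ as long as $\theta\leq\frac\pi2$.
  Hence
  \[
    12>L\geq\int_\alpha^{\pi/2}\frac{d\theta}{\theta}>\log\frac1\alpha,
  \]
  which gives $a=1/\cos\alpha>a_0$.
\end{proof}

\subsection{Energy barrier and migration}

The barrier is the level set $\{\Omega=\pi\}$.

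\begin{proposition}\label{prop:barrier}
  If $\gamma\in A_\ell$ and $\Omega[\gamma]=\pi$, then $E[\gamma]\geq12$.
\end{proposition}

\begin{proof}
  Clearly $\max\theta-\min\theta\geq\pi$.
  If this inequality is strict, then the maximum is attained before the minimum, since $\Omega[\gamma]=\pi$.
  The positive and negative parts of $k$ then both have integral at least $\pi$, and \eqref{eq:AMGM} gives $E[\gamma]\geq4\pi>12$.

  Otherwise $\varphi:=\theta-\min\theta$ has range $[0,\pi]$, so that
  \[
    \int_\gamma\sin^2\varphi\,ds\leq\int_\gamma\sin\varphi\,ds\leq\Big|\int_\gamma e^{i\theta}\,ds\Big|=\ell.
  \]
  Since $\cos\varphi$ takes both values $\pm1$, the Cauchy--Schwarz inequality yields
  \[
    2\leq\int_\gamma|\partial_s\cos\varphi|\,ds=\int_\gamma|k|\sin\varphi\,ds\leq\sqrt{\ell\,E[\gamma]}.
  \]
  Thus $E[\gamma]\geq4/\ell\geq12$.
\end{proof}

It remains to choose an initial curve and follow its flow.

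\begin{proof}[Proof of Theorem \ref{thm:main}]
  Set $M:=\min\{12,\,m+a_0\ell\}$.
  Then $m+\ell<M$, by \eqref{eq:m_bound} and $a_0>1$.

  \emph{Step 1: The initial curve.}
  We construct a smooth curve $\gamma_0$, straight near its endpoints, such that
  \begin{equation}\label{eq:initial}
    \gamma_0\in U_+,\qquad \Omega[\gamma_0]>\pi,\qquad E[\gamma_0]<M.
  \end{equation}
  Pick a drop $\sigma$ with $E[\sigma]+\ell<M$, and let $\omega:=\int_\sigma k\,ds\in(\pi,2\pi)$.
  For $0<\varepsilon<2\pi-\omega$, the numbers
  \[
    r_0:=\ell\,\frac{\sin(\omega+\varepsilon)}{\sin\omega},\qquad r_1:=-\ell\,\frac{\sin\varepsilon}{\sin\omega}
  \]
  are positive and satisfy $r_0e^{i\varepsilon}+r_1e^{i(\omega+\varepsilon)}=\ell$.
  Since $r_0+r_1\to\ell$ as $\varepsilon\to0$, we can fix $\varepsilon$ with $E[\sigma]+r_0+r_1<M$.

  Rotate and translate $\sigma$ so that it starts and ends at $q:=r_0e^{i\varepsilon}$, with initial angle $\varepsilon$ and hence final angle $\omega+\varepsilon$.
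  Let $\xi$ be the constant-speed curve which runs straight from $0$ to $q$, then around $\sigma$, and then straight from $q$ to $\ell$.
  The tangents match at both junctions, so $\xi\in A_\ell$ and $E[\xi]=E[\sigma]+r_0+r_1<M$.
  The angle of $\xi$ is nondecreasing and goes from $\varepsilon\in(0,\pi)$ to $\omega+\varepsilon\in(\pi,2\pi)$.
  In particular $\Omega[\xi]=\omega>\pi$.
  Moreover, the height $y$ leaves $0$ with positive slope, is first nondecreasing and then nonincreasing, and returns to $0$ with negative slope.
  Hence $\xi\in U_+$.

  To smooth $\xi$, extend it affinely to $\R$ and convolve it with an even mollifier of small support.
  This does not change $\xi$ near $0$ and $1$, where it is affine.
  As the support shrinks, the mollified curves converge to $\xi$ in $H^2(I)$, and thus in $C^1(\bar{I})$ and in energy.
  One of them therefore satisfies \eqref{eq:initial}.

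  \emph{Step 2: Migration.}
  Let $\gamma$ be the flow from $\gamma_0$ given by Theorem \ref{thm:flow}.
  Since $U_+$ is open, there is $t_0>0$ with $\gamma(\cdot,t)\in U_+$ for all $t\in[0,t_0]$.

  At all times $E[\gamma(\cdot,t)]\leq E[\gamma_0]<12$.
  By Proposition \ref{prop:barrier}, the continuous function $t\mapsto\Omega[\gamma(\cdot,t)]$ never equals $\pi$, so it stays above $\pi$.

  Suppose that $\gamma(\cdot,t_j)\notin U_-$ for some sequence $t_j\to\infty$.
  After reparametrization, a subsequence converges smoothly to a stationary curve $\gamma_\infty$, and $\gamma_\infty\notin U_-$ because $U_-$ is open.
  But $\Omega[\gamma_\infty]\geq\pi$ and $E[\gamma_\infty]\leq E[\gamma_0]<M$, which contradicts Lemma \ref{lem:stationary}.
  Hence there is $t_1>t_0$ such that $\gamma(\cdot,t)\in U_-$ for all $t\geq t_1$.
\end{proof}

\begin{remark}
  By \cite[Section 4.2]{NO17} the whole flow converges up to reparametrization, although we did not need this.
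  The proof of Lemma \ref{lem:stationary} shows that the limit is an arc below the axis with positive curvature in its interior, in agreement with \cite{Miura25}.
\end{remark}

\begin{remark}
  The bound $\ell\leq\frac13$ enters only in \eqref{eq:m_bound} and in the last line of the proof of Proposition \ref{prop:barrier}, and we have not tried to optimize it.
  Our argument does not address the question, raised in \cite{Miura25}, of migration for large $\lambda|p_0-p_1|^2$.
\end{remark}

\end{document}
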